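\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{The diameter of sparse and planar path-pairable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{path-pairable} graph, any disjoint pairs of vertices can be connected by edge-disjoint paths. We find, for every $m$, the order of the largest diameter of a path-pairable graph with $n$ vertices and at most $m$ edges. It is unbounded precisely when $(m-3n/2)/\sqrt n$ is unbounded above, and we determine it asymptotically once $m-3n/2\gg n^{3/4}$. We also determine the largest diameter of a $c$-degenerate path-pairable graph up to an additive constant for each $c\ge3$, and show that for planar graphs it is $\Theta(\log\log n)$. This answers two questions of Gir\~ao, M\'esz\'aros, Popielarz and Snyder.
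\end{abstract}

\section{Introduction}

\emph{Path-pairability} has its origin in work of Csaba, Faudree, Gy\'arf\'as, Lehel and Schelp~\cite{CS} on communication networks. A \emph{pairing} in a graph is a set of disjoint pairs of vertices, and the graph is \emph{path-pairable} if the pairs of every pairing can be joined by edge-disjoint paths. Any graph with a vertex adjacent to all the others has this property, but examples of large diameter are harder to find. Following~\cite{GMPS}, we write $d(n,\G)$ for the largest diameter of an $n$-vertex path-pairable graph in a family $\G$, and $d(n)$ when there is no restriction.

M\'esz\'aros~\cite{Mes} showed that $d(n)$ has order $\sqrt n$, with the upper bound $6\sqrt{2n}$. Gir\~ao, M\'esz\'aros, Popielarz and Snyder~\cite{GMPS} considered the family $\G_m$ of graphs with at most $m$ edges, and proved that
\[
 \sqrt[3]{m/2-n}\le d(n,\G_m)\le16\sqrt[3]{m}\qquad\text{for }2n\le m\le\tfrac14n^{3/2}.
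\]
They asked whether the diameter is bounded when $m\le(2-\eps)n$. For much smaller $m$ it is: Faudree, Gy\'arf\'as and Lehel~\cite{FGL} (as quoted in~\cite{GMPS2}) showed that a path-pairable graph with no spanning star has at least $3n/2-\log n-O(1)$ edges. Our main result covers all values of $m$.

\begin{thm}\label{main}
Let $m\ge n-1$ and $t=m-3n/2$. As $n\to\infty$,
\[
d(n,\G_m)=\begin{cases}
O(1)&\text{if }t\le\sqrt n,\\[2pt]
\Theta(t/\sqrt n)&\text{if }t\ge\sqrt n\text{ and }t=O(n^{3/4}),\\[2pt]
(1+o(1))\min\{\sqrt[3]{48t},\sqrt{8n}\}&\text{if }t/n^{3/4}\to\infty.
\end{cases}
\]
Moreover, $\sqrt{8n}-10<d(n)<\sqrt{8n}$.
\end{thm}

In particular, $d(n,\G_{\alpha n})=(1+o(1))\sqrt[3]{(48\alpha-72)n}$ for every fixed $\alpha>3/2$, so the question above has a negative answer. We deduce Theorem~\ref{main} from a more precise statement. Let $m(n,d)$ be the least number of edges in an $n$-vertex path-pairable graph of diameter at least $d$.

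\begin{thm}\label{edges}
There are absolute constants $\gamma,C>0$ for which the following hold.
\begin{itemize}
\item[(i)] If $40\le d\le\gamma\sqrt n$, then
$\displaystyle\frac{d\sqrt n}{100}\le m(n,d)-\frac{3n}2-\frac{d^3}{48}\le Cd\sqrt n$.
\item[(ii)] If $1\le d\le\sqrt{8n}-9$, then
$\displaystyle 0\le m(n,d)-\frac{d^3}{48}\le Cn$.
\end{itemize}
\end{thm}

A graph is \emph{$c$-degenerate} if its vertices can be deleted one by one so that each has degree at most $c$ when it is deleted. For the family $\G_{c\text{-deg}}$ of such graphs and $c\ge5$, it was shown in~\cite{GMPS} that $d(n,\G_{c\text{-deg}})$ lies between $2+o(1)$ and $12+o(1)$ times $\log n/\log\frac c{c-2}$. We close this gap.

\begin{thm}\label{degen}
For every integer $c\ge3$,
\[
 d(n,\G_{c\text{-deg}})=\frac{2\log n}{\log(1+1/c)}+O_c(1).
\]
\end{thm}

For the family $\mathcal P$ of planar graphs, the authors of~\cite{GMPS} obtained the bound $O(\log n)$, reported examples of diameter $6$, and asked whether the diameter can be arbitrarily large. It can, although it grows very slowly.

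\begin{thm}\label{planar}
$d(n,\mathcal P)=\Theta(\log\log n)$.
\end{thm}

\subsection{The Cut-Condition}

Let $G$ be path-pairable on $n$ vertices, and let $\partial X$ denote the number of edges leaving a vertex set $X$. Pairing the vertices of $X$ with vertices outside it gives the \emph{cut-condition}: $\partial X\ge|X|$ whenever $|X|\le n/2$.

As in~\cite{GMPS,Mes}, we apply this to distance layers. A \emph{tail of length $j$} is a sequence $V_1,\dots,V_j$ of disjoint non-empty vertex sets, of total size at most $n/2$, such that for each $i<j$ all neighbours of $V_i$ lie in $V_{i-1}\cup V_i\cup V_{i+1}$, where $V_0=\emptyset$. For a tail we always write $U_i=V_1\cup\dots\cup V_i$ and $u_i=|U_i|$. The cut-condition gives
\begin{equation}\label{cut}
 e(V_i,V_{i+1})=\partial U_i\ge u_i\qquad(1\le i<j).
\end{equation}
Suppose that some vertex is at distance $d$ from $x$. For $i<d$ let $L_i$ be the set of vertices at distance $i$ from $x$, and let $L_d$ contain all the other vertices. If $k$ is the first index with $|L_0\cup\dots\cup L_k|>n/2$, then $L_0,\dots,L_{k-1}$ and $L_d,\dots,L_{k+1}$ are tails. We call them the \emph{main tails}. Their lengths add up to $d$.

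\subsection{Organization and Notation}

Section~\ref{sec:funnel} gives two ways of building path-pairable graphs, from which all our examples are derived. Theorems~\ref{main} and~\ref{edges} are proved in Section~\ref{sec:main}, Theorem~\ref{degen} in Section~\ref{sec:degen}, and Theorem~\ref{planar} in Section~\ref{sec:planar}. Section~\ref{sec:final} lists what remains open.

All graphs are simple. We write $e(X)$ for the number of edges inside $X$, $e(X,Y)$ for the number between disjoint sets $X$ and $Y$, and $\Delta(G)$ for the maximum degree. When joining pairs it suffices to find edge-disjoint walks, since these can be shortened to paths.

\section{Path-pairable graphs from funnels}\label{sec:funnel}

In an acyclic directed graph, call the vertices of out-degree zero \emph{sinks} and the other vertices \emph{inner}. The graph is a \emph{funnel} if every inner vertex has larger out-degree than in-degree. A funnel contains edge-disjoint paths leading from all the inner vertices to sinks. Indeed, at each inner vertex we may assign distinct out-edges to the vertex itself and to each of its in-edges, and then follow these assignments. Directions serve only to find these paths and are otherwise ignored.

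The first lemma completes any funnel to a path-pairable graph. A similar greedy choice of common neighbours is used in~\cite{Mes}.

\begin{lemma}\label{clique}
Let $F$ be a funnel whose sinks have in-degree at most $q$. Add a clique $H$ on at least $2q+1$ new vertices, each of them joined to every sink. The resulting graph is path-pairable.
\end{lemma}

\begin{proof}
Take edge-disjoint paths from each $v\in V(F)$ to a sink $v^*$, where $v^*=v$ if $v$ is a sink. Each sink equals $v^*$ for at most $q+1$ vertices $v$. Given a pairing, join each pair inside $H$ by its edge, and each pair $\{v,h\}$ with $v\in V(F)$ and $h\in H$ by means of the edge $v^*h$. Then treat the pairs $\{u,v\}\subseteq V(F)$ in turn. If $u^*=v^*$, nothing more is needed. Otherwise, each of $u^*$ and $v^*$ has so far used at most $q$ of its edges to $H$, so some path $u^*hv^*$ with $h\in H$ is still free.
\end{proof}

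The second lemma is more economical. A set of well over $n/2$ vertices must contain many pairs of any maximal pairing. If these pairs can be joined without using a central vertex $a$, then their edges to $a$ can be lent to the non-neighbours of $a$.

\begin{lemma}\label{apex}
Let $a$ be a vertex of an $n$-vertex graph $G$, and let $w_1,\dots,w_r$ be the other vertices not adjacent to $a$. Suppose that $N(a)$ contains $p\ge n/(2L)+2r$ disjoint sets of size $L$, called blocks, with the following property. Any $r$ pairs of vertices from the blocks, no two pairs meeting the same block, can be labelled $\{x_i,y_i\}$ so that $G-a$ contains $2r$ edge-disjoint paths joining $x_i$ to $y_i$ and $w_i$ to $x_i$ for $1\le i\le r$. Then $G$ is path-pairable.
\end{lemma}

\begin{proof}
It suffices to consider a pairing with $\lfloor n/2\rfloor$ pairs. At most $\lfloor n/2\rfloor-2rL$ vertices lie outside the blocks, so at least $2rL$ pairs lie in the union of the blocks. Each of them shares a block with at most $2L$ pairs, itself included. Hence we can greedily choose $r$ of them, no two meeting the same block. Take the paths given by the hypothesis, and extend the path from $w_i$ by the edge $x_ia$. The chosen pairs are now joined. Every other vertex has its own path to $a$, since a neighbour of $a$ can use its edge to $a$. These paths join the remaining pairs.
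\end{proof}

The funnel used for Theorem~\ref{edges} consists of two blown-up paths, in the spirit of~\cite{GMPS}. Given $d\ge1$, let $k=\lceil d/2\rceil$. Take disjoint sets $A_1,\dots,A_k$ with $|A_i|=\lceil i/2\rceil$, and all edges directed from $A_i$ to $A_{i+1}$ for $i<k$. A \emph{double cone} is formed from two disjoint copies of this graph and a set of sinks, by giving every vertex in either copy of $A_k$ exactly $\lceil(k+1)/2\rceil$ out-neighbours among the sinks.

At every inner vertex the out-degree exceeds the in-degree by exactly one. So a double cone is a funnel, and both the number of inner vertices and the number of edges entering sinks equal
\begin{equation}\label{r}
 r=2\lfloor(k+1)^2/4\rfloor\le(d+3)^2/8.
\end{equation}
The total number of edges is $2\sum_{i=1}^k\lfloor(i+1)^2/4\rfloor=d^3/48+O(d^2)$. If we enlarge the graph without adding edges at inner vertices, the two copies of $A_1$ remain at distance at least $2k\ge d$.

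\section{Proofs of Theorems \ref{main} and \ref{edges}}\label{sec:main}

We begin by showing that a large diameter forces many edges. The first step sharpens the layer counts of~\cite{GMPS,Mes}. An asymptotic form of the bound on $u_j$ is announced at the end of~\cite{Mes}.

\begin{lemma}\label{tail}
A tail of length $j$ in a path-pairable graph has $u_j\ge j^2/4$ and $e(U_j)\ge j^3/12-j^2/4$.
\end{lemma}

\begin{proof}
Let $n_i=|V_i|$. For $1\le i<j$, \eqref{cut} gives $n_i(n_{i+1}-1)\ge u_{i-1}$. Hence $n_i+n_{i+1}-1\ge2\sqrt{u_{i-1}}$, that is, $\sqrt{u_{i+1}}\ge\sqrt{u_{i-1}}+1$. As $u_0=0$ and $u_1\ge1$, we get $u_i\ge i^2/4$ for all $i\le j$. Summing~\eqref{cut} gives the second bound.
\end{proof}

Let $G$ be path-pairable with diameter at least $d$. The sets $U_i$ of its two main tails define $d$ disjoint edge cuts, and $\partial U_i\ge u_i\ge i^2/4$. If the main tails have lengths $k$ and $d-k$, it follows that
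\begin{equation}\label{basic}
 n>\frac{k^2+(d-k)^2}4\ge\frac{d^2}8,\qquad
 e(G)\ge\sum_{i=1}^k\frac{i^2}4+\sum_{i=1}^{d-k}\frac{i^2}4\ge\frac{d^3}{48}.
\end{equation}

The other terms in Theorem~\ref{edges}(i) require a stability result. Call a sequence of graphs with $n\to\infty$ vertices \emph{almost path-pairable} if all but $o(n)$ pairs of every pairing can be joined by edge-disjoint paths, where the error term does not depend on the pairing.

\begin{lemma}\label{stab}
An almost path-pairable sequence of graphs $G$ with $e(G)\le(3/2+o(1))n$ satisfies $\Delta(G)=n-o(n)$.
\end{lemma}

\begin{proof}
It suffices to prove the conclusion along a subsequence of any given subsequence. We may therefore assume that each quantity considered below is either $o(n)$ or $\Omega(n)$.

We split the vertices by degree and pair up distant vertices of small degree, an idea used in~\cite{GMPS2}. Choose integers $D\to\infty$ with $D^{D+1}=o(n)$. Let $H$ be the set of vertices of degree greater than $D$, which we call \emph{hubs}. Then $|H|=o(n)$. The components of $G-H$ are called \emph{pieces}. For a piece $K$, put $\sigma(K)=e(K,H)-|K|$.

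Take any pairing of non-hubs in which partners lie in different pieces. Extend it by adding pairs of non-hubs at distance greater than $D$ in $G-H$ for as long as possible. At most $D^{D+1}$ non-hubs remain unpaired. Join all but $o(n)$ pairs by edge-disjoint paths, and discard the paths that avoid $H$, of which there are at most $e(G)/D=o(n)$. We call the result a \emph{routing} of the original pairing.

The hubs on a path divide it into two \emph{legs}, each from an end of the path to a hub, and some \emph{links}, each from a hub to the next hub. A link is either an edge inside $H$ or passes through a single piece. Let $\tau(K)$ count the links through $K$, and let $z(K)$ count the vertices of $K$ at which no leg starts. Counting edges between $K$ and $H$ gives
\begin{equation}\label{links}
 2\tau(K)\le\sigma(K)+z(K),\qquad\text{where }\sum_Kz(K)=o(n).
\end{equation}
In particular, the negative values of $\sigma$ have total absolute value $o(n)$.

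Call $K$ \emph{tight} if $\sigma(K)=0$ and \emph{loose} if $\sigma(K)>0$. A tight piece with one vertex will be called a \emph{leaf}. Its only neighbour is a hub. Let $\kappa$ be the number of tight pieces, $\ell$ the number of leaves, and $\nu$ the number of vertices in loose pieces, and put
\[
 \xi=e(H)+\sum_{K\text{ loose}}(\sigma(K)-1).
\]
Since $\lfloor b/2\rfloor\le b-1$ for integers $b\ge1$, \eqref{links} implies:
\begin{itemize}
\item[($*$)] A routing has at most $\xi+o(n)$ links, and only $o(n)$ of them pass through pieces that are not loose.
\end{itemize}
A piece $K$ is incident with at least $2|K|-1+\sigma(K)$ edges, so $e(G)\ge2n+\xi-\kappa-o(n)$. Also $n\ge\nu+\ell+2(\kappa-\ell)$. Therefore
\begin{equation}\label{count}
 \kappa\ge n/2+\xi-o(n),\qquad \ell\ge\nu+2\xi-o(n).
\end{equation}

\medskip\noindent\emph{Case 1: $\ell=o(n)$.}
By~\eqref{count}, $\xi=o(n)$. The number of tight pieces with exactly two vertices is at least $3(\kappa-\ell)-n\ge n/2-o(n)$. Each of them sends two edges to $H$, and we call the multiset of the two hubs reached its \emph{type}. By~($*$), in any routing all but $o(n)$ of these pieces are \emph{plain}, meaning that both vertices are ends of paths containing exactly one hub. The two legs in a plain piece use both of its edges to $H$.

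Choose a maximal family of disjoint couples of these pieces in which the two members of each couple have different types. In each couple, pair the vertices of one piece with those of the other. The two pieces cannot both be plain, so there are $o(n)$ couples. Hence $n/2-o(n)$ pieces have the same type $\{a,b\}$.

Group these pieces into triples. In each triple, form three disjoint pairs, one between every two of its pieces. In a routing, some triple consists of plain pieces. If $a\ne b$, then each of its three paths has $a$ or $b$ as its hub, and any two of them have different hubs, which is impossible. So $a=b$, and $a$ has degree $n-o(n)$.

\medskip\noindent\emph{Case 2: $\ell=\Omega(n)$.}
Let $a$ be a hub adjacent to the largest number of leaves, and let $\ell_a$ be that number.

\begin{claim}\label{leaves}
$\ell_a\ge\ell/2$ and $\ell_a\ge\nu+\xi-o(n)$.
\end{claim}

\begin{proof}
List the leaves as $v_1,\dots,v_\ell$ so that leaves with the same neighbour are consecutive. Put $q=\max\{\ell_a,\lceil\ell/2\rceil\}$ and $p=\ell-q$, and take a routing of the pairs $\{v_i,v_{i+q}\}$, $1\le i\le p$. Partners have different neighbours, so each of their paths has a link. By~($*$), $p\le\xi+o(n)$.

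As $i$ increases, the pair of hubs adjacent to $v_i$ and $v_{i+q}$ takes at most $2|H|=o(n)$ values. So only $o(n)$ of these paths have length three. Each of the others uses two edges inside $H$ or has a link through a piece. By~\eqref{links},
\[
 2p\le e(H)+\sum_{K\text{ loose}}\sigma(K)+o(n)\le\xi+\nu+o(n).
\]
Adding the two bounds and using~\eqref{count}, we get $3p\le\ell+o(n)$. Thus $q>\lceil\ell/2\rceil$ for large $n$, and so $\ell_a=q=\ell-p\ge\nu+\xi-o(n)$.
\end{proof}

Call a tight piece \emph{bad} if it has a neighbour in $H\setminus\{a\}$.

\begin{claim}\label{bad}
There are $o(n)$ bad pieces.
\end{claim}

\begin{proof}
Suppose there are $\Omega(n)$. For a small constant $\eta>0$, the $\lfloor\eta n\rfloor$ smallest bad pieces have $O(\eta n)$ vertices in total, so we can pair all these vertices with leaves adjacent to $a$. In any routing containing these pairs, all but $o(n)$ of the chosen pieces have $z(K)=0$. Every edge from such a piece to $H$ belongs to a leg, so one of its legs ends at a hub other than $a$. The corresponding path must then reach $a$ by a link. This gives $\eta n-o(n)$ links ending at $a$, contradicting~($*$) if $\xi=o(n)$.

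If $\xi=\Omega(n)$ and $\eta$ is small enough, Claim~\ref{leaves} allows us also to pair all $\nu$ vertices of loose pieces with leaves adjacent to $a$. Follow their paths, and the $\eta n-o(n)$ paths above, towards those leaves. They enter $a$ along $\nu+\eta n-o(n)$ distinct edges. Each such edge comes from a vertex of a loose piece, comes from a hub, or ends a link through a piece that is not loose. By~($*$) there are at most $\nu+o(n)$ such edges, a contradiction.
\end{proof}

Let $X$ be the union of the tight pieces that are not bad. By~\eqref{count} and Claim~\ref{bad}, $|X|\ge n/2-o(n)$. Every vertex of $X$ is adjacent to $a$, and $a$ is the only neighbour of $X$ outside $X$. Pair all but $o(n)$ vertices of $T=V(G)\setminus(X\cup\{a\})$ with vertices of $X$. A path joining such a pair uses an edge from $T$ to $a$. Hence $a$ has degree at least $|X|+|T|-o(n)=n-o(n)$.
\end{proof}

Once a vertex of nearly full degree is available, we can count precisely.

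\begin{lemma}\label{fine}
Let $a$ be a vertex of an $n$-vertex path-pairable graph $G$, let $R$ be the set of other vertices not adjacent to $a$, and let $r=|R|$. If $100\le r\le10^{-4}n$, then
\[
 e(G)\ge e(R)+\frac{3n}2+\frac{\sqrt{rn}}{20}.
\]
\end{lemma}

\begin{proof}
By the cut-condition, a component of $G-a$ with at most $n/2$ vertices lies inside $N(a)$. So $R$ lies in a component $T$ with $n/2+s$ vertices, where $s>0$. Fix a rooted spanning tree of $T$, and let $f$ be the number of edges of $T$ that lie neither in the tree nor inside $R$. At most $r-1$ tree edges lie inside $R$, so
\[
 e(G)-e(R)\ge(n-1-r)+(|T|-r)+f=3n/2+s+f-2r-1.
\]
Put $\lambda=\lfloor\sqrt{rn}/10\rfloor$, so that $10r\le\lambda\le n/1000$. If $s+f>\lambda$ we are done, so suppose that $s+f\le\lambda$.

Starting from the tree, repeatedly delete a lowest vertex whose subtree in the current forest has more than $\lambda$ vertices. This happens at most $n/\lambda$ times. Then delete the remaining vertices of $R$. The set $Z$ of deleted vertices has size at most $r+n/\lambda\le n/4$, and each component $Y$ of the remaining forest has at most $\lambda$ vertices. Let $b(Y)\ge1$ be the number of edges of $T$ leaving $Y$. At most one of these is a tree edge leading towards the root, and any other tree edge among them joins a vertex of $Z$ to its parent. Therefore
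\[
 \sum_Y(b(Y)-1)\le|Z|+2f\le n/\lambda+3\lambda,\qquad\sum_Y|Y|\ge n/4.
\]
Order the components by increasing $(b(Y)-1)/|Y|$. Let $Y_1,\dots,Y_q$ be the shortest initial segment whose union $U$ has at least $2\lambda$ vertices. Then $|U|\le3\lambda$, and
\begin{equation}\label{sample}
 \sum_{i=1}^q(b(Y_i)-1)\le\frac{12\lambda}n\Bigl(\frac n\lambda+3\lambda\Bigr)\le12+0.36r.
\end{equation}

As $|T\setminus U|\le n/2-s$, we can pair every vertex of $T\setminus U$ with a vertex outside $T$. Call these the \emph{outer} pairs. As $|Y_i|\le|U|/2$, we can also pair up the vertices of $U$, with at most one exception, so that partners lie in different sets $Y_i$. Join all these pairs by edge-disjoint paths.

The path of an outer pair leaves $T$ along an edge to $a$. Since $R\subseteq T\setminus U$, only $|T\setminus U|-r$ such edges start in $T\setminus U$. So at least $r$ outer paths meet $U$. On the other hand, exactly $|Y_i|+b(Y_i)$ edges of $G$ leave $Y_i$. Each paired vertex of $Y_i$ needs one of them, and each outer path meeting $Y_i$ needs two. Thus at most $\lfloor b(Y_i)/2\rfloor\le b(Y_i)-1$ outer paths meet $Y_i$, or one more if $Y_i$ contains the unpaired vertex. Now~\eqref{sample} gives $r\le13+0.36r$, contrary to $r\ge100$.
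\end{proof}

\begin{proof}[Proof of Theorem~\ref{edges}]
The lower bound in~(ii) is~\eqref{basic}. Suppose that the lower bound in~(i) fails for every $\gamma>0$. Then there is a sequence of path-pairable graphs $G$ of diameter at least $d$, where $d\ge40$ and $d=o(\sqrt n)$, such that
\begin{equation}\label{counter}
 e(G)<3n/2+d^3/48+d\sqrt n/100.
\end{equation}
We first remove most of each main tail, in order to apply Lemma~\ref{stab}. Put $\omega=\lceil\sqrt n/d\rceil$, so that $\omega\to\infty$ and $\omega d^2=o(n)$. The numbers $\partial U_i-i^2/4$, taken over both main tails, are non-negative, and their sum is at most $e(G)-d^3/48\le2n$. So in a main tail of length $j>\omega$ we can choose $i$ with $j-\omega<i\le j$ and
\[
 u_i\le\partial U_i\le d^2/4+2n/\omega=o(n).
\]
In a main tail of length $j\le\omega$ we choose $i=0$. In both cases Lemma~\ref{tail} gives $e(U_i)\ge j^3/12-O(\omega d^2)$.

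Let $W$ be the union of the two chosen sets. Then $|W|=o(n)$, $\partial W=o(n)$ and $e(W)\ge d^3/48-o(n)$. Thus $G-W$ has at most $(3/2+o(1))n$ edges. It is almost path-pairable, because at most $\partial W$ edge-disjoint paths with ends outside $W$ can meet $W$. By Lemma~\ref{stab}, $G$ has a vertex $a$ whose set $R$ of non-neighbours has size $r=o(n)$.

If $a\in L_k$, then $L_0,\dots,L_{k-2}$ and $L_d,\dots,L_{k+2}$ lie in $R$. They are therefore tails, of total length at least $d-2$. By Lemma~\ref{tail},
\[
 r\ge(d-2)^2/8\ge d^2/9\ge100,\qquad e(R)\ge d^3/48-O(d^2).
\]
Lemma~\ref{fine} now gives $e(G)\ge3n/2+d^3/48+d\sqrt n/60-O(d^2)$, which contradicts~\eqref{counter}.

\medskip
For the upper bound in~(i), let $r$ be as in~\eqref{r}, and take a double cone with $r$ sinks, each of in-degree one. Put
\[
 L=\lceil\sqrt n/d\rceil,\qquad p=\lceil n/(2L)\rceil+2r.
\]
Join all the sinks to a new vertex $b$. Add $p$ cycles through $b$, each with $L$ new vertices, which form a block. Finally add a vertex $a$ adjacent to everything except the inner vertices of the double cone. We have $p=O(d\sqrt n)$ and $pL=n/2+O(d\sqrt n)$. So if $\gamma$ is small enough, then $L\ge2$ and we have used at most $n$ vertices. Attach pendant vertices to $a$ to bring the total to $n$. The graph has diameter at least $d$, and its number of edges is at most
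\[
 n+r+p(L+1)+d^3/48+O(d^2)=3n/2+d^3/48+O(d\sqrt n).
\]

We check the hypothesis of Lemma~\ref{apex}. The inner vertices $w_1,\dots,w_r$ have edge-disjoint paths to distinct sinks, and hence to $b$. So it suffices to find edge-disjoint paths from $x_i$ to $y_i$ and from $b$ to $x_i$ within the cycles containing $x_i$ and $y_i$. If they lie on one cycle, use the arc from $x_i$ to $y_i$ avoiding $b$, and the arc from $b$ to $x_i$ avoiding $y_i$. If they lie on different cycles, use one arc from $x_i$ to $b$ followed by an arc from $b$ to $y_i$, and the other arc from $b$ to $x_i$.

\medskip
For the upper bound in~(ii), note that $d\le\sqrt{8n}-9$ and~\eqref{r} give $w:=n-r\ge\sqrt{8n}$. Put $h=\lfloor4n/w\rfloor\le w/2$. Take a double cone with $w-h$ sinks, dealing out the $r$ edges that enter them in cyclic order. No multiple edges arise, since $w-h\ge\sqrt{2n}\ge\lceil d/2\rceil+1$. Each sink has in-degree at most $q=\lceil r/(w-h)\rceil$, and
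\[
 2q+1\le4r/w+3=4n/w-1\le h.
\]
Lemma~\ref{clique}, with a clique of size $h$, yields a path-pairable graph on $n$ vertices of diameter at least $d$. It has at most $d^3/48+O(d^2)+hw=d^3/48+O(n)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bounds on $d(n)$ follow from~\eqref{basic} and Theorem~\ref{edges}(ii). Let $d=d(n,\G_m)$. If $d\ge40$, then
\[
 t\ge(1-o(1))\bigl(d^3/48+d\sqrt n/100\bigr).
\]
This follows from Theorem~\ref{edges}(i) if $d\le\gamma\sqrt n$, and from~\eqref{basic} otherwise. Together with $d<\sqrt{8n}$, it gives all three upper bounds.

Conversely, the two parts of Theorem~\ref{edges} show that $m(n,d)\le3n/2+d^3/48+O(d\sqrt n)$ for all $d$ with $40\le d\le\sqrt{8n}-9$. Fix a small $\eps>0$. In the second range of $t$ take $d=\lfloor\eps t/\sqrt n\rfloor$, noting that there is nothing to prove if this is below $40$. In the third range take $d=\lfloor(1-\eps)\min\{\sqrt[3]{48t},\sqrt{8n}\}\rfloor$, so that $d\sqrt n=o(t)$. In both cases $m(n,d)\le m$ for large $n$.
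\end{proof}

\section{Proof of Theorem \ref{degen}}\label{sec:degen}

In~\cite{GMPS}, degeneracy is applied to two layers at a time. We apply it to a whole tail.

\begin{lemma}\label{growth}
A tail of length $j\ge1$ in a $c$-degenerate path-pairable graph has
\[
 u_j\ge\frac{(1+1/c)^{j-1}}{c+1}.
\]
\end{lemma}

\begin{proof}
Let $s_i=u_1+\dots+u_i$. By~\eqref{cut}, $s_{i-1}\le e(U_i)\le cu_i$. Hence $(1+1/c)s_{i-1}\le s_i\le(c+1)u_i$, and the lemma follows from $s_1\ge1$.
\end{proof}

Applying this to the two main tails proves the upper bound in Theorem~\ref{degen}.

For the lower bound, take disjoint sets $A_1,\dots,A_k$ with $|A_1|=c+1$ and $|A_{i+1}|=\lceil(1+1/c)|A_i|\rceil$. Since $|A_{i+1}|+c\le(1+1/c)(|A_i|+c)$, their total size is $O_c((1+1/c)^k)$. For $i<k$, give each vertex of $A_i$ exactly $c+1$ out-neighbours in $A_{i+1}$, dealt out in cyclic order, so that all in-degrees are at most $c$. Give each vertex of $A_k$ its own $c+1$ new out-neighbours, and call the set of these $A_{k+1}$. Give each vertex of $A_{k+1}$ its own two new out-neighbours, which are sinks.

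Take two disjoint copies of this funnel, with $k$ as large as possible subject to using at most $n-3$ vertices. Then $k\ge\log n/\log(1+1/c)-O_c(1)$. Add isolated sinks until there are $n-3$ vertices, and apply Lemma~\ref{clique} with $q=1$ and a triangle $H$. The resulting graph is path-pairable, and the two copies of $A_1$ are at distance more than $2k$. To see that it is $c$-degenerate, first delete both copies of $A_{k+1}$, then the sinks, and then $H$. Each of these vertices has degree at most $3\le c$ when deleted. Finally delete the copies of $A_k,A_{k-1},\dots,A_1$ in that order.\qed

\section{Proof of Theorem \ref{planar}}\label{sec:planar}

The upper bound rests on the fact that outerplanar graphs have small edge cuts.

\begin{lemma}\label{outer}
Any two vertices $x,y$ of an outerplanar graph on $N$ vertices can be separated by deleting at most $2\log_2N+1$ edges.
\end{lemma}

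\begin{proof}
We may assume that $N\ge3$ and that the graph is a triangulated polygon. Its dual tree has a node of degree three for each triangle and a leaf for each side of the polygon. Every node is therefore within distance $\log_2N$ of a leaf. Colour each leaf according to which of the two boundary arcs from $x$ to $y$ contains its side, and give every other node the colour of a nearest leaf. Some two adjacent nodes have different colours, so a path of length at most $2\log_2N+1$ joins leaves of different colours. The edges crossed by this path separate $x$ from $y$.
\end{proof}

\begin{lemma}\label{key}
Let $G$ be a planar path-pairable graph on $n$ vertices, let $S\subseteq V(G)$, and let $X$ be a component of $G-S$ with at most $n/2$ vertices. If $K\subseteq X$ is connected and has no neighbour in $S$, then $|K|=O(|S|^3\log n)$.
\end{lemma}

\begin{proof}
Give each $v\in X$ the weight $w(v)=|N(v)\cap S|-1$, so that the vertices of $K$ have weight $-1$. For $Y\subseteq X$ the cut-condition reads
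\begin{equation}\label{weight}
 w(Y)+e(Y,X\setminus Y)\ge0.
\end{equation}
We shall obtain $Y$ by cutting away from $X$ almost all of the positive weight that is not offset nearby.

Draw $G$ on the sphere, and fix distinct $a,b\in S$ with a common neighbour in $X$. The paths $azb$ with $z\in X$ are arranged cyclically and divide the sphere into open regions, one of which contains all of $K$. Call a region a \emph{lens} if it contains no vertex of $S\cup K$. The other regions break the cyclic sequence of common neighbours into fewer than $|S|$ \emph{runs}. In a run $z_1,\dots,z_q$ there is a lens $\Lambda_i$ between $z_i$ and $z_{i+1}$ for each $i<q$. The \emph{zone} of the run is the open disc bounded by $az_1bz_qa$ that contains these lenses, and is empty if $q=1$. Over all pairs $a,b$ there are at most $|S|^3$ runs.

The zones are pairwise disjoint. This is clear for zones of the same pair, so let $D$ and $D'$ be non-empty zones of different pairs $\{a,b\}$ and $\{a',b'\}$. The zone $D$ contains no vertex of $S$ and no neighbour of $S\setminus\{a,b\}$, so it contains no boundary vertex of $D'$. A boundary edge of $D'$ meeting $D$ would therefore have both ends on the boundary of $D$, one in $S$ and one in $X$. As $G$ is simple, it would be a boundary edge of $D$, which is absurd. So $D$ misses the boundary of $D'$, and vice versa. If these connected open sets met, they would be equal, but their boundaries differ.

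A vertex $v\in X$ in no zone is an end of a run for each pair of its neighbours in $S$, and $w(v)$ is at most the number of these pairs. No zone meets $K$. Hence the vertices of $X$ outside the zones have total weight at most $2|S|^3-|K|$.

Now consider the zone of a run $z_1,\dots,z_q$ with $q\ge2$. The vertices $z_2,\dots,z_{q-1}$ have weight $1$, and the vertices of $X$ inside its lenses have weight $0$ or $-1$. Call a lens \emph{neutral} if it contains no vertex of weight $-1$. If at most one lens is neutral, the zone has weight at most zero and we leave it intact.

Otherwise let $\Lambda_i$ and $\Lambda_j$ be the first and last neutral lenses. Let $J_i$ be the subgraph of $G[X]$ drawn in the closure of $\Lambda_i$. Each of its vertices is adjacent to $a$ or $b$, and these two vertices lie in the same face of $J_i$. So $J_i$ is outerplanar. By Lemma~\ref{outer}, it splits into a part containing $z_i$ and a part containing $z_{i+1}$, with $O(\log n)$ edges between them. Define and split $J_j$ in the same way. Remove from $X$ the part of $J_i$ containing $z_{i+1}$, the part of $J_j$ containing $z_j$, the vertices $z_{i+1},\dots,z_j$, and all vertices in $\Lambda_{i+1},\dots,\Lambda_{j-1}$. Only $O(\log n)$ edges join the removed vertices to the rest of $X$. What remains in the zone has weight at most zero, because $z_2,\dots,z_i$ are offset by the lenses $\Lambda_1,\dots,\Lambda_{i-1}$, and $z_{j+1},\dots,z_{q-1}$ by $\Lambda_{j+1},\dots,\Lambda_{q-1}$.

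Let $Y$ be what remains of $X$ after all zones have been treated. Then $w(Y)\le2|S|^3-|K|$ and $e(Y,X\setminus Y)=O(|S|^3\log n)$, so~\eqref{weight} completes the proof.
\end{proof}

Let $G$ be a planar path-pairable graph with $n$ vertices and diameter $d$. We use Lemma~\ref{key} twice, in the following form.

\begin{claim}\label{near}
Let $|S|=O(d^2)$, and let $v$ lie in a component of $G-S$ with at most $n/2$ vertices. Then the distance from $v$ to $S$ is $O(\log d+\log\log n)$.
\end{claim}

\begin{proof}
Suppose this distance is $k\ge2$. By Lemma~\ref{key}, the ball of radius $k-2$ about $v$ has $O(d^6\log n)$ vertices. Its distance layers form a tail of length $k-1$. Since planar graphs are $5$-degenerate, Lemma~\ref{growth} gives $(6/5)^k=O(d^6\log n)$.
\end{proof}

Robertson and Seymour showed that a planar graph of radius at most $d$ has tree-width at most $3d+1$~\cite{RS3}, and that an $n$-vertex graph of tree-width at most $w$ has a set of at most $w+1$ vertices whose deletion leaves components of size at most $n/2$~\cite{RS2}. Let $S$ be such a set in $G$, so that $|S|=O(d)$, and let $\rho$ be the largest distance from a vertex to $S$. By Claim~\ref{near}, $\rho=O(\log d+\log\log n)$.

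Next we find a small separator far from both ends of a diametral path. Let $x,y$ be at distance $d$, and put $k=\lfloor d/2\rfloor-\rho-1$. Suppose that $k\ge0$. Contract each of the balls of radius $k$ about $x$ and $y$ to a vertex. In the resulting plane graph the two new vertices are non-adjacent. Take a largest family $P_1,\dots,P_f$ of internally disjoint paths between them, numbered in cyclic order.

Each $P_i$ has an internal vertex $v_i$ at distance $\lfloor d/2\rfloor$ from $x$ in $G$. A shortest path from $v_i$ to $S$ has length at most $\rho$, so it avoids both balls. If these paths from $v_i$ and $v_j$ end at the same vertex of $S$, then $v_i$ and $v_j$ are joined outside the balls by a path of length at most $2\rho$. By planarity, this path meets every $P_g$ with $g$ in one of the two cyclic intervals between $i$ and $j$. So $i$ and $j$ are at cyclic distance at most $2\rho$. It follows that $f\le(4\rho+1)|S|=O(d^2)$.

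By Menger's theorem, a set $S'$ of $f$ vertices outside the two balls separates them. One of $x,y$ lies in a component of $G-S'$ with at most $n/2$ vertices, and its distance from $S'$ exceeds $k$. So Claim~\ref{near} gives $k=O(\log d+\log\log n)$. Whatever the sign of $k$, we conclude that $d=O(\log d+\log\log n)$, and hence $d=O(\log\log n)$.

\medskip
For the lower bound, let $n$ be large and put
\[
 k=\lfloor\log_2\log_2n\rfloor-2,\qquad r=2^k-1,\qquad L=4^r\le\sqrt n,\qquad p=\lceil n/(2L)\rceil+2r.
\]
Place vertices $0,1,\dots,pL$ on a horizontal line. For $0\le j\le2r$, let $Q_j$ be the path through the multiples of $2^j$ in increasing order. These paths are edge-disjoint, and their edges can be drawn as non-crossing semicircles above the line. (Their union is a finite part of the Farey graph, a well-known example of a planar graph with infinite edge-connectivity; see~\cite{Kur}.)

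Above the semicircles draw a complete binary tree of depth $k$ with leaves $0,L,\dots,rL$ and new inner vertices $w_1,\dots,w_r$. Directed away from its root, this tree is a funnel. Below the line place a vertex $a$ adjacent to all of $0,\dots,pL$. We have used $n/2+o(n)$ vertices, and we attach pendant vertices to $a$ to bring the total to $n$. The graph is planar, and the root is at distance $k+1$ from $a$.

We apply Lemma~\ref{apex} with the blocks $\{gL,\dots,(g+1)L-1\}$, $0\le g<p$. Label the $r$ given pairs so that $x_i<y_i$. If $x_i$ and $y_i$ lie in the same block, join them along $Q_0$. Otherwise go right from $x_i$ along $Q_0$ to the first vertex of the next block, then along $Q_{2i-1}$ to the first vertex of the block of $y_i$, and then along $Q_0$ to $y_i$. From $w_i$, follow its funnel path to a leaf of the tree, then go along $Q_{2i}$ to the first vertex of the block of $x_i$, and then along $Q_0$ to $x_i$. No two pairs meet the same block, so all these walks are edge-disjoint. The graph is therefore path-pairable, and $d(n,\mathcal P)\ge\lfloor\log_2\log_2n\rfloor-1$.\qed

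\section{Final remarks and open problems}\label{sec:final}

Theorem~\ref{main} gives the order of $d(n,\G_m)$ for all $m$, but it does not give the leading constant when $\sqrt n\ll m-3n/2=O(n^{3/4})$. This comes down to the last term in Theorem~\ref{edges}(i), whose constants we have not optimized.

\begin{question}
Is there a constant $\beta$ such that $m(n,d)=3n/2+d^3/48+(\beta+o(1))d\sqrt n$ whenever $d\to\infty$ and $d=o(\sqrt n)$?
\end{question}

The upper bound in Theorem~\ref{degen} also holds for $c=2$, but our construction needs $c\ge3$. The upper bound in Theorem~\ref{planar} relies on a drawing of the graph, and we do not know how far it extends.

\begin{question}
For fixed $s$, does every $n$-vertex path-pairable graph with no $K_s$ minor have diameter $O_s(\log\log n)$?
\end{question}

\begin{thebibliography}{9}

\bibitem{CS}
{\sc Csaba, L., Faudree, R., Gy\'arf\'as, A., Lehel, J., and Schelp, R.}
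Networks communicating for each pairing of terminals.
{\em Networks 22} (1992), 615--626.

\bibitem{FGL}
{\sc Faudree, R., Gy\'arf\'as, A., and Lehel, J.}
Path-pairable graphs.
{\em J. Combin. Math. Combin. Comput.} (1999), 145--157.

\bibitem{GMPS}
{\sc Gir\~ao, A., M\'esz\'aros, G., Popielarz, K., and Snyder, R.}
On the maximum diameter of path-pairable graphs.
arXiv:1707.04247 (2017).

\bibitem{GMPS2}
{\sc Gir\~ao, A., M\'esz\'aros, G., Popielarz, K., and Snyder, R.}
On the maximum degree of path-pairable planar graphs.
{\em Electron. J. Combin. 26}, 2 (2019), P2.18. arXiv:1705.06068.

\bibitem{Kur}
{\sc Kurkofka, J.}
Every infinitely edge-connected graph contains the Farey graph or $T_{\aleph_0}\ast t$ as a minor.
arXiv:2004.06710 (2020).

\bibitem{Mes}
{\sc M\'esz\'aros, G.}
Note on the diameter of path-pairable graphs.
{\em Discrete Math. 337} (2014), 83--86. arXiv:1401.7931.

\bibitem{RS2}
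{\sc Robertson, N., and Seymour, P.~D.}
Graph minors. II. Algorithmic aspects of tree-width.
{\em J. Algorithms 7} (1986), 309--322.

\bibitem{RS3}
{\sc Robertson, N., and Seymour, P.~D.}
Graph minors. III. Planar tree-width.
{\em J. Combin. Theory Ser. B 36} (1984), 49--64.

\end{thebibliography}
\end{document}
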